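\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bL}{\overline{L}}

\title{A short proof of the sharp detection boundary\\ for smooth signals in a sparse matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each entry of an $M\times N$ matrix is a Gaussian sequence, possibly observed through a mildly ill-posed operator. Butucea and Gayraud determined how much energy smooth signals placed on an unknown $m\times n$ submatrix must have in order to be detected. We give a short, self-contained proof of their upper and lower bounds.

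The simplification concerns the lower bound. In place of the second moment of a truncated likelihood ratio, we bound a moment of order slightly above one of the likelihood ratio itself. Jensen's inequality and subadditivity reduce this moment to the generating function of an overlap size and two geometric series.

The result is a finite-sample inequality that yields the sharp constant. It needs no condition on the noise level, and it weakens the original assumptions on the shape of the submatrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a noisy curve is recorded in every cell of a large table. One wants to know whether some small group of rows and columns carries a signal. Butucea and Gayraud \cite{BG} found the minimax detection boundary for this problem. Most of their proof is spent on the lower bound, and our purpose is to replace that part by a short argument.

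The observations are
\begin{equation}\label{model}
x_{ij,k}=\theta_{ij,k}+\ep\,\sigma_k\,\eta_{ij,k},\qquad
i\in I=\{1,\dots,M\},\quad j\in J=\{1,\dots,N\},\quad k\in\Z .
\end{equation}
Here the $\eta_{ij,k}$ are independent standard Gaussian variables and $\ep>0$. The numbers $\sigma_k>0$ are known, and $\sigma_k\sim|k|^s$ as $|k|\to\infty$, for a fixed $s\ge0$. Given a fixed smoothness $\tau>0$ and a radius $r_\ep>0$, let
\[
\Sigma(\tau,r_\ep)=\Big\{\theta\in l_2(\Z):\ \sum_k(2\pi|k|)^{2\tau}\theta_k^2\le1,\quad \sum_k\theta_k^2\ge r_\ep^2\Big\}.
\]
Let $\mathcal S$ be the family of rectangles $S=A\times B\subseteq I\times J$ with $|A|=m$ and $|B|=n$. An array $\overline\theta=(\theta_{ij,k})$ belongs to $\Theta=\Theta_{M,N}(\tau,r_\ep,m,n)$ if, for some $S\in\mathcal S$, the sequence $(\theta_{ij,k})_k$ lies in $\Sigma(\tau,r_\ep)$ when $(i,j)\in S$ and vanishes otherwise. We test
\[
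H_0:\ \overline\theta=0\qquad\text{against}\qquad H_1:\ \overline\theta\in\Theta .
\]
The two errors of a test $\psi$ with values in $[0,1]$, and the minimax total error, are
\[
\omega(\psi)=\E_0\psi,\qquad
\beta(\psi)=\sup_{\overline\theta\in\Theta}\E_{\overline\theta}(1-\psi),\qquad
\gamma=\inf_\psi\big(\omega(\psi)+\beta(\psi)\big).
\]
Throughout, we write
\[
p=\frac mM,\qquad q=\frac nN,\qquad \Lambda=m\log(p^{-1})+n\log(q^{-1}).
\]
As in \cite{BG}, limits are taken along
\begin{equation}\label{asymp}
\ep\to0,\qquad m,n,M,N\to\infty,\qquad p\to0,\qquad q\to0 .
\end{equation}

Section~\ref{sec:earlier} recalls the origin of the model, reviews earlier proofs and explains our method. The upper and lower bounds are stated in Sections~\ref{sec:upper} and~\ref{sec:lower} and proved in Section~\ref{sec:proofs}. The Appendix contains a one-dimensional Gaussian estimate and the solution of an extremal problem. No result of the papers discussed below is assumed.

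\section{Sparse signal detection and earlier work}\label{sec:earlier}

Model \eqref{model} arises when an additive function $f(t)=\sum_{(i,j)\in S}f_{ij}(t_{ij})$ is observed in Gaussian white noise and each component is expanded in an orthonormal basis. Direct observations give $\sigma_k\equiv1$. If the components first pass through an operator with singular values $\sigma_k^{-1}$, one gets heterogeneous variances. The case where the active components have no matrix structure was treated by Gayraud and Ingster \cite{GI}.

Butucea and Ingster \cite{BI} found the sharp boundary when each cell holds a single Gaussian variable, and the lower bound of \cite{BG} adapts their truncated second moment argument. In \cite{BG} the likelihood ratio is restricted to an event on which every large subrectangle has a typical sum. This event is shown to be likely under both hypotheses. The second moment is then estimated over five ranges of the overlap of two rectangles, with the help of hypergeometric tail bounds and an expansion of $\log\cosh$.

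Two recent papers return to the scalar Gaussian model. Goswami and Mukherjee \cite{GM} obtain precise asymptotics of the risk on both sides of the boundary, again with truncated likelihood ratios. Knight and Chhor \cite{KC} use the untruncated second moment and cover all shapes of the submatrix, but determine the boundary only up to a constant factor.

The loss of a constant in the second moment is easy to see in the scalar model with mean $a$. There, pairs of identical rectangles contribute about $\exp(a^2mn-\Lambda)$. This diverges once $a^2mn$ exceeds $\Lambda$, whereas the scan test needs $a^2mn$ to exceed $2\Lambda$. For the moment of order $1+\alpha$, the corresponding term is about
\[
\exp\Big(\alpha\Big[\frac{1+\alpha}2\,a^2mn-\Lambda\Big]\Big),
\]
which gives the correct constant as $\alpha\downarrow0$. So we work with this moment and truncate nothing.

To bound it, we condition on the planted entries, apply Jensen's inequality to the others, and use $(x+y)^\alpha\le x^\alpha+y^\alpha$. This device is known in other fields. It gives the channel resolvability bounds of Hayashi and Matsumoto \cite{HM} and of Yu and Tan \cite[Lemma~1]{YT}. It is also familiar from size-biasing arguments for cascades and branching processes, which go back to \cite{KP,LPP}. We do not know of an earlier application to submatrix detection.

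Our contribution is to apply subadditivity only to overlaps whose two sides both exceed $1/(2a^2)$. These are few enough to be summed term by term. All other overlaps are handled together by the generating function computation that \cite{BG}, following \cite{BI}, uses for the first of its five ranges. The tests and the prior are those of \cite{BG}.

\section{Tests and upper bounds}\label{sec:upper}

The strength of one active cell is measured by
\begin{equation}\label{extremal}
a=a(r_\ep)=\sup_{w_k\ge0,\ \sum_k w_k^2=1/2}\ \ \inf_{\theta\in\Sigma(\tau,r_\ep)}\ \sum_k w_k\Big(\frac{\theta_k}{\ep\sigma_k}\Big)^2 .
\end{equation}
The solution of this problem is classical; see \cite{IS,BG}. We verify it directly in Section~\ref{app:extremal}.

\begin{proposition}\label{prop:extremal}
For every $r_\ep>0$ there is a finitely supported $\theta^\star\in\Sigma(\tau,r_\ep)$ such that the numbers $u_k=\theta_k^\star/(\ep\sigma_k)$ satisfy
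\begin{equation}\label{ua}
\sum_k u_k^4=2a^2 .
\end{equation}
The supremum in \eqref{extremal} is attained exactly at $w_k^\star=u_k^2/(2a)$. Moreover, put $d=4s+1$. As $r_\ep\to0$, we have $\max_kw_k^\star=O(r_\ep^{1/(2\tau)})$ and
\[
a\sim c(\tau,s)\,\ep^{-2}r_\ep^{2+d/(2\tau)},\qquad
c(\tau,s)^2=\frac{(2\pi)^d\,d\,(d+2\tau)}{2(d+4\tau)}\Big(\frac d{d+4\tau}\Big)^{d/(2\tau)} .
\]
\end{proposition}

Put $z_{ij,k}=x_{ij,k}/(\ep\sigma_k)$. For a cell $(i,j)$ and a nonempty set $G\subseteq I\times J$, define
\[
t_{ij}=\sum_kw_k^\star(z_{ij,k}^2-1),\qquad t_G=\frac1{\sqrt{|G|}}\sum_{(i,j)\in G}t_{ij}.
\]
For positive thresholds $H$ and $K$, the two tests are
\[
\psi^{\chi^2}=\1(t_{I\times J}>H),\qquad \psi^{scan}=\1\Big(\max_{S\in\mathcal S}t_S>K\Big).
\]
The following statement is Theorem~3.1 of \cite{BG}.

\begin{theorem}\label{thm:upper}
Assume \eqref{asymp} and $r_\ep\to0$.
\begin{enumerate}
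\item If $H\to\infty$, then $\omega(\psi^{\chi^2})\to0$. If $a^2mnpq\to\infty$ and $H\le c\,a\sqrt{mnpq}$ for a fixed $c\in(0,1)$, then $\beta(\psi^{\chi^2})\to0$.
\item Fix $\delta>0$, let $K^2=2(1+\delta)\Lambda$, and suppose that $K^2r_\ep^{1/\tau}/(mn)\to0$. Then $\omega(\psi^{scan})\to0$. If $\liminf a^2mn/(2\Lambda)>1$ and $\delta$ is small enough, then $\beta(\psi^{scan})\to0$.
\end{enumerate}
\end{theorem}

\section{Optimality of the detection boundary}\label{sec:lower}

The main result has a finite-sample part and an asymptotic part.

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item Let $1\le m\le M$, $1\le n\le N$ and $\ep,r_\ep>0$ be arbitrary. Suppose that, for some $0<\alpha\le1/2$,
\begin{equation}\label{below}
(1+\alpha)^2a^2mn\le2(1-\alpha)\Lambda .
\end{equation}
Then, with $\rho=2ea^2\max\{mp^{\alpha^2},\,nq^{\alpha^2}\}$,
\begin{equation}\label{finite}
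(1-\gamma)^2\le8\,a^2mnpq+\frac{2\rho^2}{\alpha}.
\end{equation}
\item Suppose that $p\to0$, $q\to0$ and
\begin{equation}\label{shape}
\log(\Lambda/n)=o\big(\log(p^{-1})\big),\qquad \log(\Lambda/m)=o\big(\log(q^{-1})\big).
\end{equation}
Then $\gamma\to1$ whenever
\begin{equation}\label{weak}
a^2mnpq\to0\qquad\text{and}\qquad\limsup\frac{a^2mn}{2\Lambda}<1 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Part 2 contains Theorem~4.1 of \cite{BG}. That theorem gives $\gamma\to1$ under \eqref{asymp}, \eqref{weak} and the further assumptions
\begin{gather}
\frac{\log\log(p^{-1})}{\log(q^{-1})}\to0,\qquad\frac{\log\log(q^{-1})}{\log(p^{-1})}\to0,\label{old1}\\
m\log(p^{-1})\asymp n\log(q^{-1}),\label{old2}\\
\frac{\Lambda}{mn}=o\big(\ep^{-2/(2\tau+2s+1)}\big).\label{old3}
\end{gather}
Under \eqref{old2} we have $\Lambda/n\asymp\log(q^{-1})$ and $\Lambda/m\asymp\log(p^{-1})$, so \eqref{old1} implies \eqref{shape}. We do not need \eqref{old3}. Condition \eqref{shape} can also hold when \eqref{old2} fails, for instance if $M=m^2$, $N=n^2$ and $n\sim m\log m$.
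\end{remark}

\subsection{The separation rate}

Assume \eqref{asymp}, \eqref{shape} and \eqref{old3}, and define $\tilde r_\ep$ by
\[
c(\tau,s)\,\ep^{-2}\,\tilde r_\ep^{\,2+(4s+1)/(2\tau)}=\min\Big\{\frac1{\sqrt{mnpq}},\ \sqrt{\frac{2\Lambda}{mn}}\Big\}.
\]
Write $D=\Lambda/(mn)$ and $\kappa=2\tau+2s+1$. Then $\tilde r_\ep^{\,1/\tau}=O\big((\ep^4D)^{1/(2\kappa-1)}\big)$. Hence \eqref{old3} gives $\tilde r_\ep\to0$ and $D\,\tilde r_\ep^{\,1/\tau}\to0$, which is what the scan test requires near the boundary.

Since $\gamma$ is nonincreasing in $r_\ep$, the two theorems show that $\gamma\to1$ if $r_\ep/\tilde r_\ep\to0$, and that $\gamma\to0$ if $r_\ep/\tilde r_\ep\to\infty$. When $\Lambda pq\to0$ the rate is sharp: $\gamma\to1$ if $\limsup r_\ep/\tilde r_\ep<1$, and $\gamma\to0$ if $\liminf r_\ep/\tilde r_\ep>1$.

\section{Proofs}\label{sec:proofs}

The lower bound uses the Gaussian distribution only through the next inequality, which is proved in Section~\ref{app:cosh}.

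\begin{lemma}\label{lem:cosh}
If $Z$ is standard Gaussian, then for all real $u$ and all $t\ge0$,
\[
\E\Big[\big(e^{-u^2/2}\cosh(uZ)\big)^{1+t}\Big]\le\exp\Big(\frac{t(1+t)^2u^4}{4}\Big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}

This is the standard argument, essentially as in \cite{BG}.

\medskip\noindent\textbf{Type II errors.}
Let $\overline\theta\in\Theta$ have active rectangle $S$, and let $G\supseteq S$. For every cell,
\[
\E_{\overline\theta}\,t_{ij}=\sum_kw_k^\star\frac{\theta_{ij,k}^2}{\ep^2\sigma_k^2},\qquad
\Var_{\overline\theta}\,t_{ij}=\sum_k(w_k^\star)^2\Big(2+\frac{4\theta_{ij,k}^2}{\ep^2\sigma_k^2}\Big)\le1+4\,\E_{\overline\theta}\,t_{ij}.
\]
By Proposition~\ref{prop:extremal}, the mean is at least $a$ on $S$. Thus $t_G$ has mean $\mu\ge amn/\sqrt{|G|}$ and variance at most $1+4\mu$. For $0<c<1$, Chebyshev's inequality gives
\[
\P_{\overline\theta}(t_G\le c\mu)\le\frac{1+4\mu}{(1-c)^2\mu^2}.
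\]
For $\psi^{\chi^2}$, take $G=I\times J$. Then $\mu\ge a\sqrt{mnpq}\to\infty$ and $H\le c\mu$. For $\psi^{scan}$, take $G=S$ and $1+\delta<\liminf a^2mn/(2\Lambda)$. Then $\mu\ge a\sqrt{mn}\to\infty$, and eventually $K\le c\,a\sqrt{mn}$ for a fixed $c<1$. In both cases the bound tends to zero uniformly over $\Theta$.

\medskip\noindent\textbf{Type I errors.}
Under $H_0$ the statistic $t_{I\times J}$ has mean $0$ and variance $1$, so $\omega(\psi^{\chi^2})\le H^{-2}$.

For the scan test, put $\lambda=K/\sqrt{mn}$. Our assumption and Proposition~\ref{prop:extremal} give $\lambda\max_kw_k^\star\to0$. Since $-y-\frac12\log(1-2y)\le y^2/(1-2y)$ for $0\le y<1/2$, we have
\[
\log\E_0e^{\lambda t_{ij}}=\sum_k\Big(-\lambda w_k^\star-\tfrac12\log(1-2\lambda w_k^\star)\Big)\le\frac{\lambda^2}2(1+o(1)).
\]
Therefore $\P_0(t_S>K)\le e^{-K^2}\E_0e^{Kt_S}\le e^{-(1+\delta+o(1))\Lambda}$ for each $S\in\mathcal S$. Finally,
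\[
|\mathcal S|\le(e/p)^m(e/q)^n=e^{(1+o(1))\Lambda},
\]
and a union bound finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

Part 2 follows from part 1. Indeed, by \eqref{weak}, condition \eqref{below} eventually holds for a small fixed $\alpha$. Then \eqref{shape} gives $a^2m\le2\Lambda/n=p^{-o(1)}$ and $a^2n\le2\Lambda/m=q^{-o(1)}$, so $\rho\to0$.

We now prove part 1. We may assume $\rho\le1/2$, since otherwise the right side of \eqref{finite} exceeds $1$. Put $b=2a^2$.

\medskip\noindent\textbf{The prior.}
Choose $S$ uniformly in $\mathcal S$. For $(i,j)\in S$ set $\theta_{ij,k}=\pm\theta_k^\star$ with independent fair signs, and set the other entries to zero. This prior is supported on $\Theta$. Let $\overline\P$ be the resulting law of the observations, and $\P_S$ their law given $S$. Define
\[
L_{ij}=\prod_ke^{-u_k^2/2}\cosh(u_kz_{ij,k}),\qquad L_G=\prod_{(i,j)\in G}L_{ij},\qquad
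\bL=\frac1{|\mathcal S|}\sum_{S\in\mathcal S}L_S ,
\]
with $L_\emptyset=1$. Then $L_S=d\P_S/d\P_0$ and $\bL=d\overline\P/d\P_0$. Under $\P_0$ the $L_{ij}$ are i.i.d.\ with mean one. By Lemma~\ref{lem:cosh} and \eqref{ua}, for $G\subseteq S$ and $t\ge0$,
\begin{equation}\label{moments}
\E_SL_G^t=\big(\E_0L_{11}^{1+t}\big)^{|G|}\le\exp\Big(\frac{t(1+t)^2a^2|G|}2\Big).
\end{equation}
In particular, $\E_SL_G\le e^{b|G|}$.

\medskip\noindent\textbf{Conditioning on the planted entries.}
Fix $S=A\times B\in\mathcal S$. Since $\bL$ is invariant under permutations of rows and of columns,
\[
\E_0\bL^{\,1+\alpha}=\overline\E\,\bL^{\,\alpha}=\E_S\bL^{\,\alpha}.
\]
Let $A'\times B'$ be uniform in $\mathcal S$, and write $\P$, $\E$ for probability and expectation with respect to this choice. For $U\subseteq A$ and $V\subseteq B$, put
\[
\pi_{UV}=\P(A\cap A'=U,\ B\cap B'=V).
\]
The sets $A'$ and $B'$ are independent, and
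\begin{equation}\label{spread}
\P(U\subseteq A')=\prod_{i=0}^{|U|-1}\frac{m-i}{M-i}\le p^{|U|},\qquad \P(V\subseteq B')\le q^{|V|}.
\end{equation}
Hence $\pi_{UV}\le p^{|U|}q^{|V|}$.

Under $\P_S$, the factors $L_{ij}$ outside $S$ have mean one and are independent of each other and of the entries in $S$. The conditional expectation of $\bL$ given the entries in $S$ is therefore $\sum_{U,V}\pi_{UV}L_{U\times V}$. By Jensen's inequality,
\[
\E_S\bL^{\,\alpha}\le\E_S\Big(\sum_{U,V}\pi_{UV}L_{U\times V}\Big)^\alpha .
\]
Call $(U,V)$ \emph{thin} if $\min\{|U|,|V|\}\le1/b$, and \emph{thick} otherwise. Separate each thick term using $(x+y)^\alpha\le x^\alpha+y^\alpha$, and apply Jensen's inequality to the sum of the thin terms. This gives
\begin{equation}\label{split}
\E_0\bL^{\,1+\alpha}\le
\Big(\sum_{\text{thin}}\pi_{UV}\,e^{b|U||V|}\Big)^\alpha
+\sum_{\text{thick}}\pi_{UV}^\alpha\,\E_SL_{U\times V}^\alpha .
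\end{equation}

\medskip\noindent\textbf{Thin overlaps.}
Let $X=|A\cap A'|$ and $Y=|B\cap B'|$. For $0\le t\le1$, the binomial formula, \eqref{spread} and $e^t-1\le2t$ give
\[
\E e^{tY}=\sum_{V\subseteq B}(e^t-1)^{|V|}\,\P(V\subseteq B')\le(1+2tq)^n\le e^{2tnq}.
\]
Likewise $\E e^{tX}\le e^{2tmp}$. Apply the first bound conditionally on $X$, with $t=bX$. Then apply the second with $t=2bnq$, which is at most $1$ because $\rho\le1/2$. We obtain
\[
\E\big[(e^{bXY}-1)\,\1(bX\le1)\big]\le\E e^{2bnqX}-1\le e^{4bmnpq}-1 .
\]
By symmetry the same bound holds with $\1(bY\le1)$. Consequently,
\begin{equation}\label{thin}
\sum_{\text{thin}}\pi_{UV}\,e^{b|U||V|}\le1+2\big(e^{4bmnpq}-1\big)\le e^{8bmnpq}.
\end{equation}

\medskip\noindent\textbf{Thick overlaps.}
Let $h=|U|$ and $l=|V|$. Since $h\le m$ and $l\le n$, condition \eqref{below} gives
\[
\frac{(1+\alpha)^2a^2hl}2\le(1-\alpha)\frac{hl}{mn}\Lambda\le(1-\alpha)\big(h\log(p^{-1})+l\log(q^{-1})\big).
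\]
By \eqref{moments}, each term of the second sum in \eqref{split} is thus at most
\[
(p^hq^l)^{\alpha}\,(p^hq^l)^{-\alpha(1-\alpha)}=(p^hq^l)^{\alpha^2}.
\]
For $h>1/b$ we have $\binom mh\le(em/h)^h\le(ebm)^h$, and similarly $\binom nl\le(ebn)^l$ for $l>1/b$. Therefore
\begin{equation}\label{thick}
\sum_{\text{thick}}\pi_{UV}^\alpha\,\E_SL_{U\times V}^\alpha
\le\sum_{h\ge1}\big(ebm\,p^{\alpha^2}\big)^h\ \sum_{l\ge1}\big(ebn\,q^{\alpha^2}\big)^l
\le\Big(\frac\rho{1-\rho}\Big)^2\le4\rho^2 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Combine \eqref{split}, \eqref{thin} and \eqref{thick}. By Jensen's inequality and the bound $\log(e^x+y)\le x+y$ for $x,y\ge0$, the Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(\overline\P,\P_0)=\overline\E\log\bL\le\frac1\alpha\log\E_0\bL^{\,1+\alpha}\le16\,a^2mnpq+\frac{4\rho^2}\alpha .
\]
Every test has $\omega(\psi)+\beta(\psi)\ge\E_0\psi+\overline\E(1-\psi)\ge1-\mathrm{TV}(\overline\P,\P_0)$, where $\mathrm{TV}$ is the total variation distance. Pinsker's inequality $\mathrm{TV}^2\le\mathrm{KL}/2$ now yields \eqref{finite}.\qed

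\begin{remark}
The proof applies to any i.i.d.\ likelihood ratios $L_{ij}$ that satisfy \eqref{moments} for $t=\alpha$ and $t=1$. In the scalar Gaussian model with mean $a$, one has $\E_0L_{11}^{1+t}=\exp(t(1+t)a^2/2)$. So the same argument proves the lower bound of Butucea and Ingster \cite[Theorem~2.2]{BI}, under \eqref{shape} in place of \eqref{old1} and \eqref{old2}.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:cosh}}\label{app:cosh}

We differentiate in the signal strength, as is customary for Gaussian channels; compare \cite{GSV}. By symmetry, take $u\ge0$. Put
\[
W=\big(e^{-u^2/2}\cosh(uZ)\big)^{1+t},\qquad R=\tanh(uZ),\qquad F(u)=\E W .
\]
All integrands below grow at most exponentially in $|Z|$, locally uniformly in $u$. We may therefore differentiate under the expectation and integrate by parts. The identity $\E[Zf(Z)]=\E f'(Z)$ gives
\begin{equation}\label{ibp}
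\E[ZWR]=u\,\E\big[W(1+tR^2)\big].
\end{equation}
It follows that
\[
F'(u)=(1+t)\,\E[W(ZR-u)]=t(1+t)\,u\,\E[WR^2].
\]
Since $\tanh^2y\le y\tanh y$ and $R^2\le1$, a second use of \eqref{ibp} gives
\[
\E[WR^2]\le u\,\E[ZWR]\le(1+t)\,u^2F(u).
\]
Thus $(\log F)'(u)\le t(1+t)^2u^3$. Integrating from $F(0)=1$ proves the lemma.\qed

\subsection{Proof of Proposition~\ref{prop:extremal}}\label{app:extremal}

For $T>1$ let $g_k=\big(1-(|k|/T)^{2\tau}\big)_+$, and set
\[
Q_0=\sum_k\sigma_k^4g_k,\qquad Q_1=\sum_k(|k|/T)^{2\tau}\sigma_k^4g_k,\qquad
\phi(T)=\frac{Q_0}{(2\pi T)^{2\tau}Q_1}.
\]
As $T\to\infty$, Riemann sums give
\begin{equation}\label{riemann}
Q_0\sim\frac{4\tau\,T^d}{d(d+2\tau)},\qquad Q_1\sim\frac{4\tau\,T^d}{(d+2\tau)(d+4\tau)} .
\end{equation}
The function $\phi$ is continuous on $(1,\infty)$. It tends to $\infty$ as $T\downarrow1$, because $Q_0\ge\sigma_0^4$ and $Q_1\to0$, and it tends to $0$ as $T\to\infty$. Choose $T$ with $\phi(T)=r_\ep^2$, and put
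\[
(\theta_k^\star)^2=r_\ep^2\,\sigma_k^4g_k/Q_0 .
\]
Then $\theta^\star$ satisfies both constraints of $\Sigma(\tau,r_\ep)$ with equality. For every $\theta\in\Sigma(\tau,r_\ep)$,
\begin{equation}\label{saddle}
\sum_kg_k\theta_k^2\ge\sum_k\big(1-(|k|/T)^{2\tau}\big)\theta_k^2\ge r_\ep^2-(2\pi T)^{-2\tau}=\sum_kg_k(\theta_k^\star)^2 .
\end{equation}

Let $a_\star=(\frac12\sum_ku_k^4)^{1/2}$ and $w_k^\star=u_k^2/(2a_\star)$, so that $\sum_k(w_k^\star)^2=1/2$. The sequence $w_k^\star/\sigma_k^2$ is proportional to $g_k$. By \eqref{saddle}, the infimum in \eqref{extremal} at $w=w^\star$ therefore equals $\sum_kw_k^\star u_k^2=a_\star$. For any other admissible $w$, it is at most $\sum_kw_ku_k^2<a_\star$, by the Cauchy--Schwarz inequality. Hence $a=a_\star$, and $w^\star$ is the only maximizer.

Finally, $r_\ep^2=\phi(T)\ge(2\pi T)^{-2\tau}$, so $T\to\infty$ as $r_\ep\to0$. Then \eqref{riemann} gives
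\[
(2\pi T)^{2\tau}\sim\frac{d+4\tau}{d}\,r_\ep^{-2}.
\]
Since $\sum_k\sigma_k^4g_k^2=Q_0-Q_1$, we have
\[
a^2=\frac{r_\ep^4\,(Q_0-Q_1)}{2\ep^4Q_0^2},\qquad
w_k^\star=\frac{\sigma_k^2g_k}{\sqrt{2(Q_0-Q_1)}} .
\]
Substituting \eqref{riemann} yields the stated equivalent of $a$. It also gives
\[
\max_kw_k^\star=O(T^{2s-d/2})=O(T^{-1/2})=O(r_\ep^{1/(2\tau)}),
\]
which completes the proof.\qed

\end{document}
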